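# Expansivity of group cellular automata is decidable: a counting proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castronuovo, Dennunzio and Margara proved that expansivity is decidable for one-dimensional group cellular automata over an arbitrary finite group $G$. We give a short proof that uses only compactness and the multiplicativity of subgroup indices. It shows that expansivity is determined by the first $2\lfloor\log_2|G|\rfloor$ iterates, whatever the radius, and it leads to a polynomial-time algorithm.

## 1. Introduction

Let $G$ be a finite group with identity $e$. Let $X=G^{\mathbb Z}$ be the compact group of configurations, with identity $\mathbf 1$. A *group cellular automaton* (GCA) is a continuous, shift-commuting endomorphism $F$ of $X$. Equivalently,
$$(Fc)_i=f(c_{i-r},\dots,c_{i+r})$$
for some $r\ge1$ and some homomorphism $f:G^{2r+1}\to G$. The automaton is *reversible* if it is bijective. For one-dimensional cellular automata this is equivalent to injectivity [10] and is decidable [1].

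A configuration $c$ *vanishes on* $J\subseteq\mathbb Z$ if $c_i=e$ for all $i\in J$. An orbit $(F^tc)_{t\in\mathbb Z}$ vanishes on $J$ if all its members do, and it is *nontrivial* if $c\ne\mathbf 1$. A reversible GCA is *expansive* if, for some $m$, no nontrivial orbit vanishes on $[-m,m]$. This is the usual definition, because the orbits of $x$ and $y$ agree on $[-m,m]$ exactly when the orbit of $x^{-1}y$ vanishes there.

**Theorem 1.** *Let $F$ be a reversible GCA over any finite group $G$, and put $d=\lfloor\log_2|G|\rfloor$. Then $F$ is expansive if and only if the following holds for both half-lines $J=\mathbb Z_{<0}$ and $J=\mathbb Z_{>0}$:*
$$\text{whenever } c,\ Fc,\ \dots,\ F^{2d}c \text{ all vanish on } J,\quad (F^dc)_0=e. \tag{$*$}$$
*It suffices to test configurations $c$ supported in $[-2dr,2dr]$. In particular, expansivity is decidable from $G$ and $f$.*

### Previous work

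Decidability is the main theorem of Castronuovo, Dennunzio and Margara [4, Theorem 7]. Their proof has four parts.

1. It decomposes $G$ along fully invariant subgroups, following [3].
2. It transfers expansivity to and from the pieces by a theorem of Glöckner and Raja [9].
3. On abelian pieces, it shows that $F$ is expansive exactly when $F-F^{-1}$ is positively expansive. It then applies the algebraic characterization of positive expansivity in [7].
4. On products of non-abelian simple groups, it uses structure results from [3].

I know of no other published proof. Decidability can also be deduced from the theorem of Béaur and Kari [2] that the trace subshifts of a GCA are effectively constructible. That route rests on their effective projection theorem and on the Kitchens–Schmidt theory of group shifts, and it proceeds by unbounded search.

Polynomial-time algorithms have recently been given for the entropy [5] and strong transitivity [6] of GCAs. The cost of deciding expansivity was left open in [4].

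### What is new

The proof in Section 2 uses none of this machinery and treats abelian and non-abelian groups alike. Its key observation is that, for every $n$, exactly $|G|$ words of length $n$ can be read along the edge of a vanishing half-strip in a space-time diagram.

The explicit criterion $(*)$ is also new. It replaces the constant $k_{\mathcal F}$ of [4, Lemma 1], obtained there by compactness, with $\lfloor\log_2|G|\rfloor$.

Sections 3 and 4 are not needed for Theorem 1. Section 3 shows that the bound is sharp and that the test runs in polynomial time. Section 4 gives short direct proofs of two further theorems of [4].

## 2. Proof of Theorem 1

The first lemma is a standard cutting argument; compare [4, Remark 1].

**Lemma 2.** *$F$ is expansive if and only if no nontrivial orbit vanishes on $\mathbb Z_{<0}$ or on $\mathbb Z_{>0}$.*

*Proof.* A nontrivial orbit vanishing on a half-line has translates vanishing on any given window $[-m,m]$. If such an orbit exists, $F$ is not expansive.

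Conversely, if $F$ is not expansive, some nontrivial orbit $(F^tc)_t$ vanishes on $[-r,r]$. Write $x^+$ for $x$ with its negative cells reset to $e$, and $x^-$ for $x$ with its positive cells reset to $e$. If $x$ vanishes on $[-r,r]$, the local rule gives $F(x^\pm)=(Fx)^\pm$. Hence $((F^tc)^+)_t$ and $((F^tc)^-)_t$ are orbits. Each vanishes on a half-line, and at least one is nontrivial. ∎

The two half-lines are symmetric, so we work with $J=\mathbb Z_{<0}$. Let $U$ be the group of configurations vanishing on $J$. For $n\ge1$ define the groups
$$U_n=\{c:\ c,Fc,\dots,F^{n-1}c\in U\},$$
$$W_n=\{(c_0,(Fc)_0,\dots,(F^{n-1}c)_0):\ c\in U_n\}\le G^n .$$
We write elements of $W_n$ as words. The family $(W_n)$ is *closed under factors*: any block of $k$ consecutive letters of a word in $W_n$ lies in $W_k$, as one sees by replacing $c$ with an iterate.

**Lemma 3.** *$|W_n|=|G|$ for every $n\ge1$.*

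*Proof.* Let $\tau$ be the right shift, $(\tau c)_i=c_{i-1}$. Then $\tau U=\{c\in U:c_0=e\}$ has index $|G|$ in $U$. Since $F$ commutes with $\tau$, the defining surjection $U_n\to W_n$ has kernel
$$\{c:\ c,Fc,\dots,F^{n-1}c\in\tau U\}=\tau U_n .$$
The index $k=[U:U_n]$ is finite because $U_n\supseteq\tau^{nr}U$. Also $[\tau U:\tau U_n]=k$, because $\tau$ is an automorphism of $X$. Computing $[U:\tau U_n]$ first through $U_n$ and then through $\tau U$ gives
$$k\cdot|W_n|=[U:\tau U_n]=|G|\cdot k. \qquad ∎$$

Call $N\ge0$ *good* if every word in $W_{2N+1}$ has middle letter $e$. Condition $(*)$ for $J$ says precisely that $d$ is good.

**Lemma 4.** *If some $N$ is good, then $d$ is good.*

*Proof.* By closure under factors, every integer above a good one is good. So we may assume $N>d$.

Let $w\in W_{3N}$. Each letter in the middle third of $w$ is the middle letter of a factor of length $2N+1$. Hence $w=u\,e^N v$ with $u,v\in G^N$.

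Let $j$ be the position of the last non-identity letter of $u$, with $j=0$ if there is none. For $1\le i\le j$, the length-$N$ factor of $u\,e^N$ starting at position $j-i+1$ has its last non-identity letter at position $i$. The subgroups
$$\{x\in W_N:\ x_{i+1}=\dots=x_N=e\},\qquad i=0,1,\dots,j,$$
therefore form a strictly increasing chain. By Lagrange's theorem $2^j\le|W_N|=|G|$, so $j\le d$.

The mirror argument applies to $v$. Thus
$$w=a\,e^{3N-2d}\,b\qquad\text{with } a,b\in G^d .$$
The prefix $a\,e^{d+1}$ and the suffix $e^{d+1}b$ of $w$ lie in the group $W_{2d+1}$. So does their letterwise product, which is the word $a\,e\,b$.

The map $w\mapsto a\,e\,b$ from $W_{3N}$ to $W_{2d+1}$ is injective. Both sets have $|G|$ elements, so it is surjective. Hence every word in $W_{2d+1}$ has middle letter $e$. ∎

*Proof of Theorem 1.* The sets
$$C_N=\{c:\ c_0\ne e\ \text{ and }\ F^tc\in U\text{ for all }|t|\le N\}$$
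are compact and decreasing, and $C_N$ is empty exactly when $N$ is good. By Lemma 4 and compactness, $(*)$ holds for $J$ if and only if $\bigcap_N C_N=\emptyset$.

A point of $\bigcap_NC_N$ has a nontrivial orbit vanishing on $J$. Conversely, given such an orbit, translate it so that the leftmost cell ever holding a non-identity letter is cell $0$. Some member of the translated orbit then lies in $\bigcap_NC_N$.

So $(*)$ holds for $J$ exactly when no nontrivial orbit vanishes on $J$. The same is true for the other half-line, and Lemma 2 gives the criterion.

Finally, suppose $c$ violates $(*)$ for $J=\mathbb Z_{<0}$. Resetting the cells $i>2dr$ to $e$ does not change $(F^tc)_i$ for $i\le0$ and $0\le t\le 2d$. Hence there is a violation supported in $[0,2dr]$. The other half-line is symmetric. There are finitely many configurations to test, and their iterates have finite support and are computable from $f$. ∎

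## 3. Sharpness and running time

**The bound is sharp.** Let $G=(\mathbb Z/2\mathbb Z)^d$ with $d\ge1$. View a configuration as a sequence of bits, with cell $i$ holding bits $di,\dots,di+d-1$. Let $F$ move every bit one place to the left. Then $F^d$ is the shift, so $F$ is expansive. The configuration whose only nonzero bit is bit $d-1$ lies in $C_{d-1}$. Thus $d$ cannot be replaced by a smaller number in $(*)$.

For the running time, we give $G$ by its multiplication table. We give $f$ by the endomorphisms $h_{-r},\dots,h_r$ of $G$ such that $f(g_{-r},\dots,g_r)=h_{-r}(g_{-r})\cdots h_r(g_r)$.

**Proposition 5.** *One can decide whether a GCA is reversible and expansive in time polynomial in $|G|$ and $r$.*

*Proof.* We use a standard result [8, 12]: given generators of a permutation group, generators of the pointwise stabilizer of a given set can be computed in polynomial time. It solves the following problem.

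> **(P)** Given a homomorphism $\varphi:G^p\to G^q$ and sets $A,B\subseteq\{1,\dots,q\}$, does every element of the image of $\varphi$ that vanishes on $A$ also vanish on $B$?

Indeed, the image is generated by the images of the at most $p|G|$ words with a single non-identity letter. It acts faithfully on $G\times\{1,\dots,q\}$ by $y\cdot(g,i)=(y_ig,i)$. Its elements vanishing on $A$ form the pointwise stabilizer of $G\times A$. We compute generators of this stabilizer and check whether they vanish on $B$.

*Testing $(*)$.* For $J=\mathbb Z_{<0}$, let $\varphi$ send a configuration $c$ supported in $[0,2dr]$ to the array of letters $(F^tc)_i$ with $0\le t\le2d$ and $-2dr\le i\le0$. Let $A$ consist of the pairs $(t,i)$ with $i<0$, and let $B=\{(d,0)\}$. This is an instance of (P) of polynomial size. The other half-line is symmetric.

*Testing injectivity.* Call a word *admissible* if $f$ maps each of its factors of length $2r+1$ to $e$. Let $R_k\le G^{2r}$ consist of the words that can be extended admissibly by $k$ letters to the right. These subgroups decrease, and
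$$R_{k+1}=\{x_1\cdots x_{2r}:\ \text{for some } y\in G,\ f(x_1,\dots,x_{2r},y)=e\text{ and }x_2\cdots x_{2r}y\in R_k\}.$$
So the chain is constant from its first repetition. Since $|G^{2r}|<2^\ell$ for $\ell=2r(d+1)$, we have $R_\ell=R_{\ell+1}$. Every word in $R_\ell$ therefore extends admissibly forever to the right. The same argument applies on the left.

It follows that the central $2r$-blocks of admissible words of length $2\ell+2r$ are exactly the $2r$-blocks occurring in $\ker F$. Hence $F$ is injective exactly when all these central blocks are trivial. This is again an instance of (P): let $\varphi$ record the central block of a word and the values of $f$ on its factors of length $2r+1$. ∎

## 4. Two further theorems of [4]

Besides decidability, [4] characterizes expansivity over abelian groups and proves that expansivity implies transitivity. Both results also have short proofs that do not decompose $G$.

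A GCA $H$ is *positively expansive* if, for some $m$, the identity is the only configuration $c$ such that $H^nc$ vanishes on $[-m,m]$ for all $n\ge0$.

**Proposition 6** ([4, Theorem 2]). *Let $G$ be abelian and $F$ reversible. Then $F$ is expansive if and only if $H=F-F^{-1}$ is positively expansive.*

*Proof.* Each $H^n$ is an integer combination of powers of $F$. So if the $F$-orbit of $c$ vanishes on $[-m,m]$, every $H^nc$ does too. This proves "if".

For the converse, $F^2=1+FH$ and $F^{-1}=F-H$. Hence $\mathbb Z[H]+F\,\mathbb Z[H]$ is closed under multiplication by $F^{\pm1}$, and so contains every $F^t$. If all $H^nc$ with $n\geq 0$ vanish on $[-m-r,m+r]$, it follows that all $F^tc$ vanish on $[-m,m]$. ∎

**Proposition 7** (cf. [4, Theorem 6]). *An expansive GCA is topologically mixing, and in particular transitive.*

*Proof.* Let $[-m,m]$ be a window witnessing expansivity, and let $K$ be the open normal subgroup of configurations vanishing on it. For $I\subseteq\mathbb Z$ put $K_I=\bigcap_{t\in I}F^{-t}K$. Since $K_{\mathbb Z}=\{\mathbf 1\}$, compactness shows that the groups $K_{[-n,n]}$ form a neighbourhood base at $\mathbf 1$. In particular, each $K_{[n,\infty)}$ lies in the group
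$$S=\{c:\ F^tc\to\mathbf 1\text{ as }t\to+\infty\}.$$
We show that $S$ is dense.

For an interval $I$ of $n$ integers, the index $a_n=[X:K_I]$ depends only on $n$. The ratio $a_{n+1}/a_n$ is the order of the image of $K_{[1,n]}$ in $X/K$. These ratios form a non-increasing sequence of positive integers, so there are constants $C,\lambda$ with $a_n=C\lambda^n$ for all large $n$. For large $n$ and $k$, the product formula for normal subgroups gives
$$[X:K_{[-n,n]}K_{[n+1,n+k]}]=\frac{a_{2n+1}\,a_k}{a_{2n+1+k}}=C .$$

Fix a large $n$. For large $k$ these product groups are nested and have the same index, so they coincide. By compactness they equal $K_{[-n,n]}K_{[n+1,\infty)}$. Hence $K_{[-n,n]}S$ has index at most $C$.

The closure $\overline S=\bigcap_nK_{[-n,n]}S$ is thus a decreasing intersection of open subgroups of bounded index, so it is open. It is also shift-invariant. It therefore contains every configuration supported on one cell, and so $\overline S=X$.

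Likewise $S'=\{c:F^{-t}c\to\mathbf 1\text{ as }t\to+\infty\}$ is dense. Given nonempty open sets $A,B\subseteq X$, choose $x\in A\cap S$ and $y\in B\cap S'$, and put $z_t=x\cdot F^{-t}y$. Then $z_t\to x$ and $F^tz_t=(F^tx)\cdot y\to y$. Hence $F^tA\cap B\ne\emptyset$ for all large $t$. ∎

A reversible transitive GCA need not be expansive; see [4, Example 1].

**Sources of ideas.** The reduction to half-lines and the compactness step follow [4, Remark 1 and Lemma 1]; both are proved in full above. Intersections such as $U_n$ are central to Willis's theory of tidy subgroups [13]. The computation in Lemma 3 is the familiar one showing that the module of an automorphism does not depend on the compact open subgroup used to measure it. The stabilizing indices in Proposition 7 follow Kitchens's treatment of group shifts [11].
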